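\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathop{\mathrm{poly}}}
\newcommand{\Fnd}[2]{\mathcal{F}(#1,#2)}
\newcommand{\eps}{\varepsilon}

\title{A short proof of local testability of polynomials\\ over the Boolean grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bafna, Srinivasan and Sudan proved that, over every field, the polynomials of degree at most $d$ on $\{0,1\}^n$ can be tested with $2^{O(d)}\cdot\poly(1/\eps)$ queries, and that they can also be tested tolerantly. The known proofs glue together polynomials found on many restrictions of the input, and they use small-set expansion for noise of fixed Hamming weight.

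We give a two-page analysis that needs neither. If a function passes the degree $d$ test with high probability, then so does some restriction of its last variable, while its derivative in that variable passes the degree $d-1$ test. One restriction and one derivative determine the function, so there is nothing to glue. The resulting tester makes $2^{O(d)}/\eps$ queries. We also recover the soundness of the original test and the tolerant testing theorem, with parameters at least as good as before.
\end{abstract}

\tableofcontents

\section{Introduction}

Low-degree polynomials are the basic example of a locally testable code. When the domain is a vector space over a finite field, their testability is classical~\cite{BLR,RS,AKKLR,KR,JPRZ}, and it is usually proved by self-correction, using the affine symmetries of the domain. Bafna, Srinivasan and Sudan~\cite{BSS} (BSS below) studied polynomials over an arbitrary field on the grid $\{0,1\}^n$. They showed that in characteristic zero these codes have no constant-query local decoder, which rules out the usual argument. Their main technical theorem is that the codes are nevertheless locally testable over every field.

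The proof in BSS adapts the inductive analysis of Reed--Muller testing by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ}, and it is fairly long. Amireddy, Srinivasan and Sudan~\cite{ASS} extended the theorem to larger grids and to Abelian groups. They streamlined parts of the proof but kept its plan. For $d=1$ there is a different analysis by Bogdanov and Prakriya~\cite{BP}. The theorem has recently been used as a black box to test polynomials on Boolean slices~\cite{ABSSW}.

In this paper we give a short, self-contained proof for all $d$.

\subsection{Distance and Local Testing}

Write $\Fnd{n}{d}$ for the space of polynomials of degree at most $d$, viewed as functions from $\{0,1\}^n$ to a field $\F$. The distance between two functions is the fraction of points at which they differ. A local tester reads a few values of a function $f$ and must tell members of $\Fnd{n}{d}$ from functions at distance at least $\eps$ from all members. A tolerant tester must tell distance at most $\delta_1$ from distance at least $\delta_2$. In both problems the number of queries should depend on neither $n$ nor $\F$.

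\subsection{Main Results}

Our main contribution is a new proof of Theorem~\ref{thm:main}: over every field, $\Fnd{n}{d}$ has a non-adaptive, one-sided tester making $2^{O(d)}/\eps$ queries. Our test differs slightly from that of BSS, but the analysis carries over to theirs (Corollary~\ref{cor:original}).

We then deduce the tolerant version (Theorem~\ref{thm:tolerant}). Here we keep the design of the BSS tester and shorten its analysis. The results of BSS on local decoding are separate, and we do not revisit them.

\subsection{Overview of proofs}

\paragraph{The earlier proofs.}
The BSS test identifies random pairs of variables, up to complementation, until $k=O(d)$ variables remain, and then checks the degree of what is left. Its analysis has two parts. For functions close to the code, BSS study the sizes of the classes of identified variables, construct a dual codeword with well-separated support, and apply Polyanskiy's hypercontractive inequality for fixed-weight noise~\cite{Pol}. For functions far from the code, they show that one identification rarely destroys the distance. To do so they find a large matching or star of bad identifications, prove that the associated polynomials are pairwise consistent, and glue these into one polynomial. The proof in~\cite{ASS} treats the second part more cleanly and derives the estimate for fixed-weight noise from the one for ordinary noise. It still needs both that estimate and the gluing.

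\paragraph{Local testability without gluing.}
Our test keeps the first $k$ variables, which we call $y_1,\ldots,y_k$, and replaces each other variable by an independent random literal $y_j$ or $1-y_j$. Let $f_\ell$ be the result of substituting the literal $\ell$ for $x_n$ in $f$, and let $\partial f$ be the derivative of $f$ in $x_n$. The proof rests on the identity
\[
f=f_\ell+(x_n-\ell)\cdot\partial f .
\]
Suppose $f$ is rejected with small probability $\rho$. By averaging, some $f_\ell$ is rejected with probability at most $\rho$. Comparing a single coefficient shows that $\partial f$ fails the degree $d-1$ test with probability at most $4\rho$ (Lemma~\ref{lem:der}). By induction, $f_\ell$ is $2\rho$-close to a polynomial $P$ of degree at most $d$, and $\partial f$ is $8\rho$-close to a polynomial $Q$ of degree at most $d-1$. Now $P+(x_n-\ell)Q$ has degree at most $d$ \emph{whatever $P$ and $Q$ are}, and it is $10\rho$-close to $f$.

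To close the induction we must improve $10\rho$ to $2\rho$. Since $f$ is now known to be near the code, a second moment calculation does this (Lemma~\ref{lem:small}). The literals are independent, so the calculation involves only ordinary noise.

\paragraph{Sources of the ideas.}
Substituting literals for variables, and using hypercontractivity near the code, are ideas of BSS. Induction on $n$, with a small distance lemma to stop errors from accumulating, is due to~\cite{BKSSZ}. For direct sums it was developed in~\cite{DDGKS,WYZ}, where one tests several functions at once so that the test survives restriction; our $k$ unsubstituted variables serve the same purpose. Second moment estimates for subcubes given by independent literals were used for local correction by Amireddy, Behera, Paraashar, Srinivasan and Sudan~\cite{ABPSS}, and Lemmas~\ref{lem:small} and~\ref{lem:var} are estimates of this kind. The displayed identity is a form of Plotkin's $(u,u+v)$ decomposition~\cite{Plo}, and lowering the degree by differentiating is familiar from testing over $\F_2$ (see, e.g.,~\cite{Sam}). What we believe to be new is Lemma~\ref{lem:der} and its use in place of gluing.

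\paragraph{Organization.}
Section~\ref{sec:prelims} collects definitions and textbook facts, and Section~\ref{sec:results} states the results. Section~\ref{sec:test} proves local testability. Section~\ref{sec:tol} treats tolerant testing.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}

Let $\F$ be any field. Each $f:\{0,1\}^n\to\F$ has a unique expansion $\sum_{S\subseteq[n]}c_Sx^S$, where $x^S=\prod_{i\in S}x_i$. Its degree is the largest $|S|$ with $c_S\neq0$, and the zero function has degree $-1$. Products are products of functions on the cube, so $x_i^2=x_i$. For $d\geq-1$ we put
\[
\Fnd{n}{d}=\{f:\deg f\leq d\},\qquad
\delta(f,g)=\Pr_x[f(x)\neq g(x)],\qquad
\delta_d(f)=\min_{P\in\Fnd{n}{d}}\delta(f,P).
\]
The set of \emph{literals} in $y_1,\ldots,y_k$ is $L_k=\{y_1,1-y_1,\ldots,y_k,1-y_k\}$. Substituting literals for variables never increases the degree. Random choices are uniform unless we say otherwise.

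\begin{fact}[Distance lemma]
\label{fac:dist}
A non-zero $P\in\Fnd{n}{d}$ is non-zero on at least a $2^{-d}$ fraction of $\{0,1\}^n$.
\end{fact}

\begin{proof}
Let $x^S$ be a monomial of top degree in $P$. Any fixing of the variables outside $S$ leaves its coefficient unchanged, so $P$ is non-zero on at least one of the $2^{|S|}$ points that remain.
\end{proof}

\subsection{Local Testers}

\begin{definition}
A \emph{$(\delta_1,\delta_2,q)$-tolerant local tester} for $\Fnd{n}{d}$ is a randomized algorithm that makes at most $q$ queries to $f:\{0,1\}^n\to\F$, accepts with probability at least $3/4$ when $\delta_d(f)\leq\delta_1$, and rejects with probability at least $3/4$ when $\delta_d(f)\geq\delta_2$. An \emph{$(\eps,q)$-local tester} is the case $\delta_1=0$, $\delta_2=\eps$. A tester is \emph{non-adaptive} if it chooses all its queries in advance, and \emph{one-sided} if it never rejects a member of $\Fnd{n}{d}$.
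\end{definition}

\subsection{Hypercontractivity}

Random points $z,z'\in\{0,1\}^m$ are \emph{$\lambda$-correlated} if $z$ is uniform and $z'$ is obtained by flipping each bit of $z$ independently with probability $(1-\lambda)/2$. A random literal has the form $y_j\oplus a$ with $j$ and $a$ independent and uniform, which gives the following.

\begin{observation}
\label{obs:corr}
Fix $y,y'\in\{0,1\}^k$ and let $\ell_1,\ldots,\ell_m\in L_k$ be independent random literals. Then $(\ell_i(y))_{i\leq m}$ and $(\ell_i(y'))_{i\leq m}$ are $\lambda(y,y')$-correlated, where $\lambda(y,y')=\frac1k\sum_{j=1}^k(-1)^{y_j+y'_j}$.
\end{observation}

We need one case of Bonami's inequality~\cite{Bon}. We include the textbook proof (see~\cite[Chapters 9 and 10]{OD}).

\begin{fact}
\label{fac:hyp}
Let $A,B\subseteq\{0,1\}^m$ have densities $\alpha,\beta$, and let $z,z'$ be $\lambda$-correlated with $|\lambda|\leq1/2$. Then $\Pr[z\in A,\ z'\in B]\leq(\alpha\beta)^{2/3}$.
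\end{fact}

\begin{proof}
For $F\geq0$ write $\|F\|=\E[F^{3/2}]^{2/3}$. We show that $\E[F(z)G(z')]\leq\|F\|\,\|G\|$ for all $F,G\geq0$. For $m=1$, scale so that $F(t)=1+(-1)^ta$ and $G(t)=1+(-1)^tb$ with $|a|,|b|\leq1$. The coefficients $\binom{3/2}{2i}$ are positive, so $\|F\|^{3/2}\geq1+\frac38a^2\geq(1+a^2/2)^{3/4}$, and likewise for $G$. By Cauchy--Schwarz,
\[
\E[F(z)G(z')]=1+\lambda ab\leq(1+a^2/2)^{1/2}(1+b^2/2)^{1/2}\leq\|F\|\,\|G\|.
\]
For $m>1$, condition on the last bits of $z$ and $z'$ and use induction. Then apply the case $m=1$ to $t\mapsto\|F(\cdot,t)\|$ and $t\mapsto\|G(\cdot,t)\|$.
\end{proof}

\section{Results}
\label{sec:results}

The first theorem is~\cite[Theorem 3.1]{BSS}, which is stated there with $q=2^{O(d)}\cdot\poly(1/\eps)$.

\begin{theorem}[Local testing over any field]
\label{thm:main}
For every field $\F$, all positive integers $d,n$ and every $\eps\in(0,1)$, the space $\Fnd{n}{d}$ has a non-adaptive, one-sided $(\eps,q)$-local tester with $q=2^{O(d)}/\eps$.
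\end{theorem}

The second theorem is its tolerant counterpart.

\begin{theorem}[Tolerant testing over any field]
\label{thm:tolerant}
For every $d\geq1$ there is a $\delta^*=2^{-O(d)}$ such that the following holds for every field $\F$, every $n$ and all $0\leq\delta_1<\delta_2<\delta^*$. The space $\Fnd{n}{d}$ has a non-adaptive $(\delta_1,\delta_2,q)$-tolerant local tester with
\[
q=\left(\frac{O(1)}{(\delta_2-\delta_1)^2}\right)^{d+1}.
\]
\end{theorem}

Since $d+1\leq2d$, this implies the bound $q=(O(d)/(\delta_2-\delta_1)^4)^d$ of~\cite[Theorem 3.4]{BSS}.

\section{A local tester over any field}
\label{sec:test}

Let $n\geq k$ and $f:\{0,1\}^n\to\F$. We use $y=(y_1,\ldots,y_k)$ as a second name for the first $k$ variables of $f$.

\paragraph{Test $T_{k,d}(f)$.}
\begin{itemize}
\item Choose independent random literals $\ell_{k+1},\ldots,\ell_n\in L_k$, and put $x(y)=(y,\ell_{k+1}(y),\ldots,\ell_n(y))$.
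\item Query $g(y)=f(x(y))$ at all $y\in\{0,1\}^k$. Accept if and only if $\deg g\leq d$.
\end{itemize}

\begin{observation}
\label{obs:basic}
The test makes $2^k$ non-adaptive queries and accepts every $f\in\Fnd{n}{d}$. If $y$ is random and independent of the literals, then $x(y)$ is uniform in $\{0,1\}^n$.
\end{observation}

\paragraph{Parameters.}
We keep $k$ fixed throughout, and write $\rho_d(f)$ for the probability that $T_{k,d}$ rejects $f$. We set $\eps_d=8^{-d-2}$.

\begin{theorem}
\label{thm:sound}
Let $d\geq-1$ and $n\geq k\geq6(d+3)$. Every $f:\{0,1\}^n\to\F$ satisfies
\[
\rho_d(f)\geq\min\{\delta_d(f)/2,\ \eps_d/10\}.
\]
\end{theorem}

To obtain Theorem~\ref{thm:main}, take $k=6(d+3)$. If $n<k$, read all of $f$. Otherwise run the test $\lceil2/\min\{\eps/2,\eps_d/10\}\rceil$ times independently, and reject if any run rejects. This takes $2^{O(d)}/\eps$ queries, and a function with $\delta_d(f)\geq\eps$ is accepted with probability at most $e^{-2}<1/4$.

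For $n>k$ and $\ell\in L_k$, define two functions of $x'=(x_1,\ldots,x_{n-1})$ by
\[
f_\ell(x')=f(x',\ell(y)),\qquad \partial f(x')=f(x',1)-f(x',0).
\]
Since $f(x',t)=f(x',0)+t\cdot\partial f(x')$ for $t\in\{0,1\}$, we have
\begin{equation}
\label{eq:split}
f=f_\ell+(x_n-\ell)\cdot\partial f.
\end{equation}

Theorem~\ref{thm:sound} follows from two lemmas. In both of them $d\geq0$ and $n\geq k\geq6(d+3)$.

\begin{lemma}[Small distance lemma]
\label{lem:small}
If $\delta_d(f)\leq\eps_d$, then $\delta_d(f)\leq2\rho_d(f)$.
\end{lemma}

\begin{lemma}[Derivative lemma]
\label{lem:der}
If $n>k$, then $\rho_{d-1}(\partial f)\leq4\rho_d(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Write $\rho=\rho_d(f)$. We must show that $\rho<\eps_d/10$ implies $\delta_d(f)\leq2\rho$. We use induction on $n$, simultaneously for all $d\geq-1$ with $6(d+3)\leq k$.

If $n=k$, the test is deterministic, so $\rho<1$ means that $\deg f\leq d$. If $d=-1$, the test rejects whenever it reads a non-zero value, so $\rho\geq\delta_{-1}(f)$ by Observation~\ref{obs:basic}.

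Now let $n>k$ and $d\geq0$. Conditioned on $\ell_n=\ell$, the test on $f$ is the test on $f_\ell$. Hence $\rho=\E_\ell[\rho_d(f_\ell)]$, and we can fix $\ell$ with $\rho_d(f_\ell)\leq\rho<\eps_d/10$. By Lemma~\ref{lem:der}, $\rho_{d-1}(\partial f)\leq4\rho<\eps_{d-1}/10$. Both $f_\ell$ and $\partial f$ have $n-1$ variables, so by induction there are $P\in\Fnd{n-1}{d}$ and $Q\in\Fnd{n-1}{d-1}$ with
\[
\delta(f_\ell,P)\leq2\rho\qquad\text{and}\qquad\delta(\partial f,Q)\leq8\rho.
\]
The function $P+(x_n-\ell)Q$ has degree at most $d$. By~(\ref{eq:split}), it agrees with $f$ wherever $f_\ell=P$ and $\partial f=Q$. Thus $\delta_d(f)\leq10\rho<\eps_d$, and Lemma~\ref{lem:small} gives $\delta_d(f)\leq2\rho$.
\end{proof}

\subsection{Proof of Small Distance Lemma (Lemma~\ref{lem:small})}

Let $P\in\Fnd{n}{d}$ be closest to $f$, and let $A=\{x:f(x)\neq P(x)\}$, a set of density $\delta=\delta_d(f)$. Let $W$ be the fraction of $y\in\{0,1\}^k$ with $x(y)\in A$. This is a function of the random literals, and $\E[W]=\delta$ by Observation~\ref{obs:basic}.

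If the test accepts, then $g(y)-P(x(y))$ has degree at most $d$. By Fact~\ref{fac:dist}, either $W=0$ or $W\geq2^{-d}$. So the quantity $W-2^dW^2$ is at most $0$ when the test accepts, and it is always at most $1$. Taking expectations,
\begin{equation}
\label{eq:moment}
\rho_d(f)\geq\delta-2^d\,\E[W^2].
\end{equation}

Let $\alpha_y$ be the density of $\{z\in\{0,1\}^{n-k}:(y,z)\in A\}$, so that $\E_y[\alpha_y]=\delta$. For fixed $y,y'$, the probability that $x(y)$ and $x(y')$ both lie in $A$ is at most $\alpha_y$. If $|\lambda(y,y')|\leq1/2$, it is also at most $(\alpha_y\alpha_{y'})^{2/3}$, by Observation~\ref{obs:corr} and Fact~\ref{fac:hyp}. For each $y$, Hoeffding's inequality and $k\geq6(d+3)$ give
\begin{equation}
\label{eq:tail}
\Pr_{y'}\big[\,|\lambda(y,y')|>1/2\,\big]\leq2e^{-k/8}\leq2^{-d-2}.
\end{equation}
Averaging over independent $y,y'$, and then using Jensen's inequality and $\delta^{1/3}\leq2^{-d-2}$, we get
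\[
\E[W^2]\leq2^{-d-2}\delta+\Big(\E_y\big[\alpha_y^{2/3}\big]\Big)^2\leq2^{-d-2}\delta+\delta^{4/3}\leq2^{-d-1}\delta.
\]
By~(\ref{eq:moment}), $\rho_d(f)\geq\delta/2$. \qed

\subsection{Proof of Derivative Lemma (Lemma~\ref{lem:der})}

Run $T_{k,d}(f)$ and $T_{k,d-1}(\partial f)$ with the same literals $\ell_{k+1},\ldots,\ell_{n-1}$. These turn $f(\cdot,0)$ and $\partial f$ into functions $u(y)$ and $v(y)$. The first test rejects when $\deg(u+\ell_nv)>d$, and the second when $\deg v\geq d$. So it suffices to show that
\begin{equation}
\label{eq:quarter}
\deg v\geq d\quad\Longrightarrow\quad\Pr_{\ell\in L_k}[\deg(u+\ell v)>d]\geq1/4.
\end{equation}

Let $\deg v\geq d$, and let $J$ be the set of $j\in[k]$ for which both $u+y_jv$ and $u+(1-y_j)v$ have degree at most $d$. We claim that $|J|\leq d+2$. Then at least $k-d-2\geq k/2$ of the $2k$ literals give degree greater than $d$, which proves~(\ref{eq:quarter}).

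Suppose that $|J|\geq d+3$. For $j\in J$, subtracting shows that $(1-2y_j)v$ has degree at most $d$. Since $(1-2y_j)^2=1$, it follows that $\deg v\leq d+1$. Let $y^S$ be a monomial of top degree in $v$, with coefficient $c\neq0$. Then $d\leq|S|\leq d+1$, so there are distinct $i,j\in J\setminus S$. The function
\[
y_iv-y_jv=(u+y_iv)-(u+y_jv)
\]
has degree at most $d$. But the monomial $y^{S\cup\{i\}}$, whose degree exceeds $d$, has coefficient $c$ in $y_iv$ (by the maximality of $|S|$) and coefficient $0$ in $y_jv$ (it does not contain $y_j$). This is a contradiction. \qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
We have only added values of $f$ and multiplied them by integers. So the proof applies unchanged when $\F$ is replaced by any Abelian group, as in~\cite{ASS}.
\end{remark}

\subsection{The test of Bafna, Srinivasan and Sudan}

BSS derive their theorem from a soundness bound for one particular test~\cite[Theorem 4.4]{BSS}. We do not need that bound, but it follows from the same argument. Their test repeatedly picks a random ordered pair of distinct surviving variables and replaces the second by the first or its complement, at random. When $k$ variables remain, it accepts if the degree is at most $d$. (It also renames and complements the survivors, which does not affect the degree.)

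\begin{corollary}
\label{cor:original}
For $n\geq k\geq13(d+3)$, this test rejects $f$ with probability at least $4^{1-k}\cdot\min\{\delta_d(f)/2,\eps_d/10\}$.
\end{corollary}

\begin{proof}
For a probability vector $w=(w_1,\ldots,w_k)$, let $T^w$ be the variant of $T_{k,d}$ in which $y_j$ and $1-y_j$ are each drawn with probability $w_j/2$. If every $w_j\geq3/(4k)$, then Theorem~\ref{thm:sound} holds for $T^w$. Indeed, only~(\ref{eq:tail}) and~(\ref{eq:quarter}) need to be checked again. The correlation is now $\sum_jw_j(-1)^{y_j+y'_j}$, whose absolute value is at most $\frac34|\lambda(y,y')|+\frac14$. This exceeds $1/2$ with probability at most $2e^{-k/18}\leq2^{-d-2}$. The probability in~(\ref{eq:quarter}) is at least $(k-d-2)\cdot\frac{3}{8k}\geq\frac14$.

In the BSS test, condition on the order in which variables are eliminated, and rename them so that this order is $x_n,\ldots,x_{k+1}$. Each such $x_i$ is replaced by an independent random literal in $x_1,\ldots,x_{i-1}$, and it ends up as a literal in some $y_{b(i)}$. Reveal these choices in increasing order of $i$. The signs of the final literals are uniform, and independent of each other and of $b$. The sequence $b(k+1),\ldots,b(n)$ is drawn from a P\'olya urn that starts with one ball of each of $k$ colors. So a given sequence with $m_j$ occurrences of each $j$ has probability
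\[
\frac{(k-1)!\,\prod_jm_j!}{(n-1)!}=\E_w\Big[\prod_jw_j^{m_j}\Big],
\]
where $w$ is uniform on the simplex and the equality is Dirichlet's integral. The conditioned test is therefore $T^w$ for a uniform $w$. The vectors with all $w_j\geq3/(4k)$ form a copy of the simplex scaled by $1/4$, and so have probability $4^{1-k}$.
\end{proof}

\section{Tolerant Local Testing}
\label{sec:tol}

As in~\cite[Section 7]{BSS}, we first discard functions that are far from the code, and then estimate the distance on a random sample from a random subcube. Let $k=6(d+3)$. We assume $n\geq k$, since otherwise we can read all of $f$. Put
\[
\gamma=\delta_2-\delta_1,\qquad K=\lceil400/\gamma^2\rceil,\qquad D=\dim\Fnd{K}{d}\leq(K+1)^d,\qquad m=4^{d+3}KD.
\]
For a list $S$ of points, $\delta_S(g,h)$ is the fraction of entries of $S$ at which $g$ and $h$ differ.

\paragraph{Tester $T_{d,\delta_1,\delta_2}(f)$.}
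\begin{enumerate}
\item Run the tester of Theorem~\ref{thm:main} with $\eps=2^{-d-2}$. If it rejects, reject.
\item Choose independent random literals $\ell_1,\ldots,\ell_n\in L_K$ and let $g(y)=f(\ell_1(y),\ldots,\ell_n(y))$. Query $g$ on a list $S$ of $m$ independent random points of $\{0,1\}^K$.
\item Accept if and only if some $h\in\Fnd{K}{d}$ has $\delta_S(g,h)<(\delta_1+\delta_2)/2$.
\end{enumerate}

The analysis uses two lemmas. The first replaces the appeal to hypercontractivity that BSS make at this point. The second is a standard count, which they also use.

\begin{lemma}
\label{lem:var}
Let $A\subseteq\{0,1\}^n$ have density $\delta$, and let $W$ be the fraction of $y\in\{0,1\}^K$ with $(\ell_1(y),\ldots,\ell_n(y))\in A$. Then $\E[W]=\delta$ and $\Var[W]\leq1/(4K)$.
\end{lemma}

\begin{proof}
Each point $(\ell_i(y))_{i\leq n}$ is uniform, so $\E[W]=\delta$. Let $F$ be the indicator function of $A$, with real Fourier coefficients $\widehat F(U)$. For $\lambda$-correlated $z,z'$ we have $\E[F(z)F(z')]=\sum_U\widehat F(U)^2\lambda^{|U|}$. By Observation~\ref{obs:corr},
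\[
\Var[W]=\sum_{U\neq\emptyset}\widehat F(U)^2\,\E_{y,y'}\big[\lambda(y,y')^{|U|}\big].
\]
Here $\lambda(y,y')$ is an average of $K$ independent signs. Its odd moments vanish, and its even moments of positive order are at most the second, which is $1/K$. Finally, $\sum_{U\neq\emptyset}\widehat F(U)^2=\delta(1-\delta)\leq1/4$.
\end{proof}

\begin{lemma}
\label{lem:count}
Fix $g:\{0,1\}^K\to\F$. As $h$ ranges over $\Fnd{K}{d}$, there are at most $(2^K+1)^D$ distinct sets $Z_h=\{y:h(y)=g(y)\}$.
\end{lemma}

\begin{proof}
Evaluation at a point is a linear functional on $\Fnd{K}{d}$. Choose $B\subseteq Z_h$ with $|B|\leq D$ whose functionals span those of $Z_h$. Any $h'\in\Fnd{K}{d}$ that agrees with $g$ on $B$ agrees with $h$ on $B$, and hence on $Z_h$. So $Z_h$ is the intersection of all the sets $Z_{h'}$ that contain $B$. In particular, $B$ determines $Z_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tolerant}]
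Step 1 makes $q_0=2^{O(d)}$ queries. We take $\delta^*=\min\{2^{-d-2},1/(100q_0)\}$. Write $\delta=\delta_d(f)$. If $\delta\geq2^{-d-2}$, then Step 1 rejects with probability at least $3/4$, as required. So assume $\delta<2^{-d-2}$.

Let $P\in\Fnd{n}{d}$ be closest to $f$, and put $Q(y)=P(\ell_1(y),\ldots,\ell_n(y))$ and $W=\delta(g,Q)$. By Lemma~\ref{lem:var} and Chebyshev's inequality, $|W-\delta|<\gamma/4$ with probability at least $0.99$. Fix literals for which this holds. Then each of the following holds with probability at least $0.99$ over $S$.
\begin{itemize}
\item $|\delta_S(g,Q)-W|<\gamma/4$. This is Chebyshev's inequality again, as the variance is at most $1/(4m)\leq1/(4K)$.
\item $\delta_S(g,h)>2^{-d-2}$ for every $h\in\Fnd{K}{d}$ other than $Q$. Indeed $W\leq2^{-d-1}$, so $\delta(g,h)\geq2^{-d-1}$ by Fact~\ref{fac:dist}. By Hoeffding's inequality, a given $h$ violates the bound with probability at most $\exp(-2m\cdot4^{-d-2})=e^{-8KD}$. This event depends on $h$ only through $Z_h$, so by Lemma~\ref{lem:count} the total failure probability is at most $(2^K+1)^De^{-8KD}<0.01$.
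\end{itemize}
Note that $(\delta_1+\delta_2)/2<2^{-d-2}$. So with probability at least $0.97$, no $h\neq Q$ can cause Step 3 to accept, and $|\delta_S(g,Q)-\delta|<\gamma/2$. Call such a run \emph{good}.

\paragraph{Tolerant completeness.}
Let $\delta\leq\delta_1$. Step 1 rejects only if it queries a point where $f\neq P$. By Observation~\ref{obs:basic}, the expected number of such queries is $q_0\delta\leq0.01$. In a good run, Step 3 accepts with $h=Q$. So the tester accepts with probability at least $0.96$.

\paragraph{Soundness.}
Let $\delta\geq\delta_2$. In a good run $\delta_S(g,Q)>(\delta_1+\delta_2)/2$, so the tester rejects with probability at least $0.97$.

\paragraph{Query complexity.}
All queries can be chosen in advance, and their number is at most $q_0+m=(O(1)/\gamma^2)^{d+1}$.
\end{proof}

\end{document}
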